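\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ha}{\mathcal{H}}
\newcommand{\Ap}{\mathfrak{A}}
\newcommand{\Wp}{\mathfrak{W}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ff}{\mathbf{F}}

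\begin{document}

\title{Short proofs in simultaneous $p$-adic Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the main theorems of Beresnevich, Levesley and Ward on weighted $p$-adic approximation. First, their theorems of Khintchine and Duffin--Schaeffer type are obtained from one application of the Cauchy--Schwarz inequality, without a zero-one law. Second, their Jarn\'ik--Besicovitch theorem and their lower bounds on manifolds are obtained by showing that a cover of finite $s$-dimensional cost must cover almost everything. This needs no ubiquity, no Cantor set construction and no quoted Mass Transference Principle. On manifolds it also gives the Hausdorff measure for all admissible weights, without a Lipschitz assumption. Two of the original statements need an amendment, as we show by example.
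\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Weighted Diophantine approximation asks how well the coordinates of a point can be approximated by fractions with a common denominator, when each coordinate has its own prescribed error. In the real case one studies the set of $\bx\in\R^n$ for which the system $|qx_i-a_i|<\psi_i(q)$ $(1\le i\le n)$ is soluble in integers $a_i$ for infinitely many $q\in\N$. For monotonic $\psi_i$ this set is null or full according as $\sum_q\prod_i\psi_i(q)$ converges or diverges. This is the weighted form of Khintchine's theorem \cite{G62}. When $n=1$ and the fractions are reduced, Duffin and Schaeffer \cite{DS41} replaced monotonicity by a condition involving Euler's function $\varphi$.

Null sets are compared by means of the Hausdorff measures
\[
\ha^s(X)=\lim_{\rho\to0}\ \inf\Big\{\sum_k|C_k|^s:\ X\subset\bigcup_kC_k,\ \ C_k\text{ balls of diameter }|C_k|\le\rho\Big\}
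\]
and the dimension $\dim X=\inf\{s:\ha^s(X)=0\}$. Rynne \cite{R98} found the dimension of the above set when the $\psi_i$ are powers of $q$. Lower bounds for its intersection with a manifold were proved in \cite{BLVV17} for equal weights, and in \cite{BLW20,AW21} for unequal ones.

The bounds on manifolds rest on the Mass Transference Principle of Beresnevich and Velani \cite{BV06} and its extensions. There are versions from balls to rectangles \cite{WWX15}, from balls to open sets \cite{KR21,Z21}, and from rectangles to rectangles \cite{WW21}. The usual proof constructs a Cantor set and estimates a measure on it. Eriksson-Bique \cite{E22} and He \cite{He24} gave simpler treatments, which go through general theorems on the Hausdorff content of limsup sets.

Beresnevich, Levesley and Ward \cite{BLW} carried the whole of this weighted theory over to the $p$-adic numbers. Our purpose is to prove their main theorems directly, using only basic measure theory, the pigeonhole principle and elementary facts about $\varphi$.

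\section{$p$-adic approximations: overview and results}\label{results}

Fix a prime $p$. We give $\Zp^n$ the maximum norm $|\cdot|_p$, and write $\mu$ for Haar probability measure in any dimension. Put $t_+=\max\{t,0\}$. Let $\Psi=(\psi_1,\dots,\psi_n)$ be a tuple of positive functions on $\N$, and let $\psi=\psi_1\cdots\psi_n$. For $q\in\N$ put
\[
\Ap_q(\Psi)=\bigcup_{\substack{a_1,\dots,a_n\in\Z\\ |a_i|\le q}}\Big\{\bx\in\Zp^n:\ \Big|x_i-\frac{a_i}{q}\Big|_p<\psi_i(q)\quad(1\le i\le n)\Big\}.
\]
Define $\Ap'_q(\Psi)$ in the same way, with the further condition $\gcd(a_i,q)=1$ for each $i$. Let
\[
\Wp_n(\Psi)=\limsup_{q\to\infty}\Ap_q(\Psi),\qquad \Wp'_n(\Psi)=\limsup_{q\to\infty}\Ap'_q(\Psi).
\]
When $\psi_i(q)=q^{-\tau_i}$ we write $\btau=(\tau_1,\dots,\tau_n)$ in place of $\Psi$. All references to \cite{BLW} are to its arXiv version.

The first two statements are Theorems~2.1 and~2.3 of \cite{BLW}.

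\begin{theorem}\label{K}
Suppose that $\psi_i(q)\ll1/q$ for each $i$ and that $\psi$ is non-increasing. Then
\[
\mu(\Wp'_n(\Psi))=\begin{cases}0&\text{if }\ \sum_{q}q^n\psi(q)<\infty,\\ 1&\text{if }\ \sum_{q}q^n\psi(q)=\infty.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{DS}
Suppose that $\psi_i(q)\ll1/q$ for each $i$, and put
\[
S_N=\sum_{q\le N,\ p\nmid q}\varphi(q)^n\psi(q),\qquad T_N=\sum_{q\le N,\ p\nmid q}q^n\psi(q).
\]
If $S_N$ is bounded, then $\mu(\Wp'_n(\Psi))=0$. If $S_N\to\infty$ and $\limsup S_N/T_N>0$, then $\mu(\Wp'_n(\Psi))=1$.
\end{theorem}

\begin{remark}
The restriction $p\nmid q$ is made in the proof in \cite[\S5]{BLW} but is missing from the statement there. It is needed. Take $n=1$, with $\psi(q)=1/q$ on the powers of $p$ and $\psi(q)=q^{-3}$ elsewhere. The unrestricted sums diverge and their ratio tends to $1-1/p$. However, $S_N$ is bounded, so the set is null.
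\end{remark}

Next comes the Jarn\'ik--Besicovitch theorem, \cite[Theorem~2.4]{BLW}.

\begin{theorem}\label{JB}
If $\tau_i>1$ for each $i$ and $\sum_i\tau_i>n+1$, then
\[
\dim\Wp_n(\btau)=\min_{1\le i\le n}\frac{n+1+\sum_{j=1}^n(\tau_i-\tau_j)_+}{\tau_i}.
\]
\end{theorem}

We turn to manifolds. Let $n=d+m$ with $d,m\ge1$, let $\U\subset\Zp^d$ be open and non-empty, and let $\bff:\U\to\Zp^m$. Write $\ff(\bx)=(\bx,\bff(\bx))=(F_1(\bx),\dots,F_n(\bx))$.

\begin{definition}[\cite{BLW}]
The map $\bff$ is \emph{differentiable with quadratic error} (DQE) at $\bx$ if there are $\lambda_{ji}\in\Qp$ such that, as $\by\to\bx$,
\begin{equation}\label{dqe}
\Big|F_j(\by)-F_j(\bx)-\sum_{i=1}^d\lambda_{ji}(y_i-x_i)\Big|_p=O\big(|\by-\bx|_p^2\big)\qquad(d<j\le n).
\end{equation}
No uniformity in $\bx$ is required.
\end{definition}

The \emph{height} of $\ba=(a_0,\dots,a_n)\in\Z^{n+1}$ is $\max_i|a_i|$. Let $\Ap^*_h(\btau)$ be the set of $\bz\in\Zp^n$ such that
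\[
|z_i-a_i/a_0|_p<h^{-\tau_i}\qquad(1\le i\le n)
\]
for some primitive $\ba$ of height $h$ with $p\nmid a_0$. Put $\Wp^*_n(\btau)=\limsup_{h\to\infty}\Ap^*_h(\btau)$.

\begin{theorem}\label{M}
Let $\bff$ be DQE at almost every point of $\U$. Suppose that
\[
\tau_i>1\ \ (1\le i\le n),\qquad \sum_{j>d}\tau_j<m+1,\qquad \sum_{i=1}^n\tau_i\ge n+1,\qquad \min_{i\le d}\tau_i\ge\max_{j>d}\tau_j,
\]
and put
\[
s=\min_{1\le i\le d}\frac{n+1+\sum_{j=1}^n(\tau_i-\tau_j)_+}{\tau_i}-m.
\]
Then $\ha^s\big(B\cap\ff^{-1}(\Wp^*_n(\btau))\big)=\ha^s(B)$ for every ball $B\subset\U$. In particular, $\dim\ff^{-1}(\Wp^*_n(\btau))\ge s$.
\end{theorem}

\begin{remark}
This covers Theorems~2.10 (equal weights), 2.11 (curves) and 2.12 (the general case) of \cite{BLW}. There the Hausdorff measure is obtained only in the first two cases, and only for Lipschitz $\bff$; see \cite[Remark~2.13]{BLW}.
\end{remark}

\begin{remark}
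Those three theorems are stated in \cite{BLW} for $\Wp_n(\btau)$ but proved for $\Wp^*_n(\btau)$; see the end of the proof of Proposition~8.1 there. For $\Wp_n(\btau)$ they are false. Take $d=m=1$, $\bff\equiv2$ and $\tau_1=\tau_2\in(3/2,2)$. If $|a|\le q$, then $0<2q-a\le3q$, so $|2-a/q|_p\ge1/(3q)$. Hence $\ff^{-1}(\Wp_2(\btau))$ is empty.
\end{remark}

We close this section by saying what is simplified and what is borrowed.

In \cite{BLW}, Theorems~\ref{K} and~\ref{DS} come from a divergence Borel--Cantelli lemma and a zero-one law. The latter needs a shift map, the density theorem and two lemmas on rescaling limsup sets. We replace all of this by a count in residue classes and the inequality \eqref{CS}. We keep the overlap estimate, which goes back to \cite{DS41}; see \cite{H10,BLW} for the $p$-adic case. The principle that equidistribution can stand in for a zero-one law is established in general, by a different and longer argument, by Beresnevich, Hauke and Velani \cite{BHV}.

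In \cite{BLW}, Theorem~\ref{JB} comes from a ubiquity estimate and the principle of Wang and Wu \cite{WW21}. Ubiquity for rectangles is also the route of the later paper \cite{GHSW}. The results of \cite{BLW} on manifolds use \cite{BV06}, \cite{WW21} and the rescaling lemmas. We replace these tools by Proposition~\ref{MT}, a principle from balls to rectangles of the type found in \cite{WWX15,KR21,Z21}. That such a principle suffices for weighted problems was observed in the real case by He \cite{He25}. The main saving here lies in its proof, which takes two paragraphs and which we have not seen elsewhere. It is closest in spirit to the Hausdorff content arguments of \cite{F94,E22,He24}. Since it allows constants to depend on the point, no rescaling lemma is needed. The truncated exponents $\min\{\tau_i,v\}$ come from \cite{WW21,BLW}, and the use of Dirichlet's principle on the tangent plane comes from \cite{BLVV17,BLW}.

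\section{Auxiliary results}\label{aux}

Write $B(\bx,\rho)=\{\by\in\Zp^d:|\by-\bx|_p\le\rho\}$. Balls are compact and open, two balls that meet are nested, and $\mu(B)=|B|^d=\ha^d(B)$. A \emph{disc} is a ball in $\Zp$. For $z\in\Zp$ and $0<\rho\le1$, each of the conditions $|y-z|_p<\rho$ and $|y-z|_p\le\rho$ defines a disc with diameter in $[\rho/p,\rho]$. A \emph{rectangle} is a product of discs, and its \emph{sides} are their diameters.

The first lemma is a form of the usual density theorem.

\begin{lemma}\label{density}
Let $C_1,C_2,\dots$ be balls in $\Zp^d$ with $\sum_k|C_k|^s<\infty$. For a ball $D$ put $\nu(D)=\sum_{C_k\subset D}|C_k|^s$. Then for almost every $\bx\notin\bigcup_kC_k$ we have $\nu(B(\bx,\rho))=o(\rho^d)$ as $\rho\to0$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. It is enough to show that the set $X$ of points $\bx\notin\bigcup_kC_k$ lying in arbitrarily small balls $D$ with $\nu(D)>\varepsilon\mu(D)$ is null. For any $N$, the set $X$ is covered by such balls $D$ that miss the closed set $C_1\cup\dots\cup C_N$. The maximal ones among them are disjoint and still cover $X$. Their total measure is at most $\varepsilon^{-1}\sum_{k>N}|C_k|^s$, which tends to $0$ as $N\to\infty$.
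\end{proof}

For the rest of this section fix positive numbers $\tau_1,\dots,\tau_d$ and $v$, and put
\begin{equation}\label{data}
w_i=\max\{\tau_i,v\},\qquad \sigma=\sum_{i=1}^d\min\{\tau_i,v\},\qquad s=\min_{1\le i\le d}\frac{\sigma+\sum_{j=1}^d(\tau_i-\tau_j)_+}{\tau_i}.
\end{equation}
Taking the largest $\tau_i$ and using $\sigma\le\sum_j\tau_j$, we see that $0<s\le d$. The second lemma is the standard estimate for the uniform measure on a rectangle.

\begin{lemma}\label{rectangle}
Let $h>1$ and $c\ge1$, and let $E$ be a rectangle whose $i$th side is at least $c^{-1}h^{-w_i}$ for each $i$. Then $\mu(E\cap C)\le c^dh^{dv}|C|^s\mu(E)$ for every ball $C$.
\end{lemma}

\begin{proof}
For all $t\ge0$,
\[
st\ \le\ \sigma+\sum_j(t-\tau_j)_+\ \le\ dv+\sum_j(t-w_j)_+.
\]
The first inequality holds at $t=0$ and at each $\tau_i$. It therefore holds everywhere, because the middle expression is linear between these points and has slope $d\ge s$ beyond them. The second holds term by term: the $j$th terms are equal if $\tau_j\ge v$, and are $\max\{t,\tau_j\}$ and $\max\{t,v\}$ otherwise. Writing $|C|=h^{-t}$, we get
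\[
\frac{\mu(E\cap C)}{\mu(E)}\le\prod_j\min\{1,ch^{w_j-t}\}\le c^dh^{-\sum_j(t-w_j)_+}\le c^dh^{dv-st}.\qedhere
\]
\end{proof}

\subsection{Mass transference}

\begin{proposition}\label{MT}
Let $\U\subset\Zp^d$ be open, let $A_h\subset\Zp^d$ for $h\in\N$, and put $W=\limsup A_h$. Suppose that for almost every $\bx\in\U$ there is $c=c(\bx)\ge1$ such that, for infinitely many $h$,
\begin{equation}\label{hyp}
A_h\cap B(\bx,ch^{-v})\ \text{ contains a rectangle with sides at least }\ c^{-1}h^{-w_1},\dots,c^{-1}h^{-w_d}.
\end{equation}
Then $\ha^s(B\cap W)=\ha^s(B)$ for every ball $B\subset\U$.
\end{proposition}

\begin{proof}
Let $(C_k)$ be a cover of $B\cap W$ by balls with $|C_k|\le\rho$ and $\sum_k|C_k|^s<\infty$. We shall show that the compact set $K=B\setminus\bigcup_kC_k$ is null. This suffices, for then
\[
\sum_k|C_k|^s\ge\rho^{s-d}\sum_k\mu(C_k)\ge\rho^{s-d}\mu(B),
\]
so $\ha^s(B\cap W)$ is infinite if $s<d$, and is at least $\mu(B)=\ha^d(B)$ if $s=d$.

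Suppose that $R$ is a rectangle with $\mu(R\cap K)>0$. Choose $\bx\in R\cap K$ satisfying both our hypothesis and the conclusion of Lemma~\ref{density}. Take a large $h$ as in \eqref{hyp}, let $E$ be the rectangle found there, and put $D=B(\bx,ch^{-v})$, so that $E\subset D\subset R$. No $C_k$ contains $\bx$, so every $C_k$ that meets $D$ lies inside $D$. By Lemma~\ref{rectangle},
\[
\frac{\mu(E\setminus K)}{\mu(E)}\le\sum_{C_k\subset D}\frac{\mu(E\cap C_k)}{\mu(E)}\le c^dh^{dv}\nu(D)<1,
\]
provided that $h$ is large enough (in particular, so large that $D\subset B$). Thus, for arbitrarily large $h$, there is a rectangle $E\subset R\cap A_h$ with $\mu(E\cap K)>0$. If $\mu(K)>0$, we can start from $R=B$ and repeat this step. We obtain $h_1<h_2<\cdots$ and nested rectangles $E_\ell\subset A_{h_\ell}$, each meeting $K$. By compactness some point of $K$ lies in every $E_\ell$, and hence in $B\cap W$. This is impossible, since the $C_k$ cover $B\cap W$.
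\end{proof}

\section{Proof of Theorems~\ref{K} \& \ref{DS}}

Let $Q\ge2$ be any integer such that $\psi_i(q)\le1$ for all $i$ and all $q\ge Q$. If $q\ge Q$ and $p\mid q$, then $\Ap'_q(\Psi)$ is empty, since a reduced fraction $a/q$ has $|a/q|_p>1$. So in proving Theorem~\ref{DS} we let $q$ and $r$ denote integers that are at least $Q$ and prime to $p$. As $\mu(\Ap'_q(\Psi))\le(2\varphi(q))^n\psi(q)$, the convergence case follows from the Borel--Cantelli lemma.

For the divergence case put
\[
g_{q,i}(x)=\#\big\{a:\ |a|\le q,\ \gcd(a,q)=1,\ |x-a/q|_p<\psi_i(q)\big\},\qquad g_q(\bx)=\prod_{i=1}^ng_{q,i}(x_i).
\]
Then $g_q$ vanishes outside $\Ap'_q(\Psi)$. The function $g_{q,i}$ is a sum of $2\varphi(q)$ indicators of discs, all of the same diameter $\theta_q\in[\psi_i(q)/p,\psi_i(q)]$. We need two estimates for each $i$.

\begin{enumerate}
\item[(a)] For a fixed disc $D$ and all large $q$, we have $\int_Dg_{q,i}\,d\mu\ge p^{-1}\mu(D)\varphi(q)\psi_i(q)$.
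\item[(b)] We have $\int g_{q,i}\,g_{r,i}\,d\mu\le12qr\psi_i(q)\psi_i(r)$ for $q\ne r$, and $\int g_{q,i}^2\,d\mu\ll q\psi_i(q)$.
\end{enumerate}

To prove (a), let $\mu(D)=p^{-k}$. The condition $a/q\in D$ says that $a$ lies in a certain class modulo $p^k$. Since $p\nmid q$, inclusion-exclusion shows that this class contains $2\varphi(q)p^{-k}+O(\sum_{e\mid q}1)$ integers $a$ with $|a|\le q$ and $\gcd(a,q)=1$. The error term is $o(\varphi(q))$. Once $\theta_q\le p^{-k}$, each such $a$ contributes $\theta_q$ to the integral.

To prove (b), suppose that $\theta_q\ge\theta_r$ and let $e=\gcd(q,r)$. The discs about $a/q$ and $b/r$ meet only if $ar-bq$ is a multiple of $e\theta_q^{-1}$, and then their intersection has measure $\theta_r$. Since $|ar-bq|\le2qr$, at most $4qr\theta_q/e$ non-zero multiples occur. Each of them determines $a$ modulo $q/e$, and so arises from at most $3e$ pairs $(a,b)$. These pairs contribute at most $12qr\theta_q\theta_r$ in total. As the fractions are reduced, $ar-bq=0$ only when $q=r$ and $a=b$, and such pairs contribute $2\varphi(q)\theta_q$. Together with $q\psi_i(q)\ll1$, this gives (b).

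Now let $Z_N=\sum_{q\le N}g_q$ and $K=\Zp^n\setminus\bigcup_{q\ge Q}\Ap'_q(\Psi)$. The set $K$ is compact and $Z_N$ vanishes on it. Multiplying (b) over the coordinates gives $\int Z_N^2\,d\mu\ll T_N^2+T_N\ll T_N^2$. Let $V$ be any finite union of balls containing $K$. By (a) and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
p^{-n}\mu(K)S_N-O(1)\ \le\ \int_VZ_N\,d\mu\ =\ \int_{V\setminus K}Z_N\,d\mu\ \ll\ \mu(V\setminus K)^{1/2}\,T_N.
\end{equation}
Here the term $O(1)$ is independent of $N$, and the last implied constant is independent of both $N$ and $V$. Divide by $T_N$, which tends to infinity, to get
\[
\mu(K)\limsup_{N\to\infty}S_N/T_N\ll\mu(V\setminus K)^{1/2}.
\]
The $p^{-k}$-neighbourhoods of $K$ are finite unions of balls and decrease to $K$, so the right side can be made arbitrarily small. Hence $\mu(K)=0$. This holds for every large $Q$, and Theorem~\ref{DS} follows.

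The convergence case of Theorem~\ref{K} is immediate from Theorem~\ref{DS}. For the divergence case, recall that $\Phi(N):=\sum_{1\le\ell\le N}\varphi(\ell)\sim3N^2/\pi^2$. Since $\varphi(p\ell)\le p\varphi(\ell)$, the multiples of $p$ contribute at most $p\Phi(N/p)\sim\Phi(N)/p$ to this sum. By H\"older's inequality, therefore,
\[
\sum_{\ell\le N,\ p\nmid\ell}\varphi(\ell)^n\gg N^{n+1}\ge\sum_{\ell\le N}\ell^n\qquad\text{for all }N\ge1.
\]
As $\psi$ is non-increasing, partial summation gives $S_N\gg\sum_{\ell\le N}\ell^n\psi(\ell)\ge T_N$. So Theorem~\ref{DS} applies. \qed

\section{Proof of Theorem~\ref{JB}}

\noindent\textit{Upper bound.} Fix $i$ and put $u=\sum_j(\tau_i-\tau_j)_+$. The set $\Ap_q(\btau)$ is a union of at most $(2q+1)^n$ rectangles with sides at most $q^{-\tau_1},\dots,q^{-\tau_n}$. It is therefore covered by $O(q^{n+u})$ balls of diameter at most $q^{-\tau_i}$. If $t>(n+1+u)/\tau_i$, then the tails of $\sum_qq^{n+u-t\tau_i}$ tend to $0$, so $\ha^t(\Wp_n(\btau))=0$.

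\noindent\textit{Lower bound.} The continuous function $v\mapsto\sum_i\min\{\tau_i,v\}$ equals $n$ at $v=1$ and exceeds $n+1$ for large $v$. Choose $v>1$ where it equals $n+1$. With $d=n$, the number $s$ in \eqref{data} is then the asserted dimension.

Apply Theorem~\ref{K} with $\psi_i(q)=q^{-\min\{\tau_i,v\}}$, so that $\psi(q)=q^{-n-1}$. For almost every $\bx$ there are infinitely many $q$ with integers $|a_i|\le q$ such that
\[
|x_i-a_i/q|_p<\max\{q^{-v},q^{-\tau_i}\}\qquad(1\le i\le n).
\]
Thus the discs $\{y:|y-x_i|_p<q^{-v}\}$ and $\{y:|y-a_i/q|_p<q^{-\tau_i}\}$ meet, and so are nested. The smaller has diameter at least $p^{-1}q^{-w_i}$. The product of these smaller discs lies in $\Ap_q(\btau)\cap B(\bx,q^{-v})$. Hence \eqref{hyp} holds with $A_q=\Ap_q(\btau)$ and $c=p$, and Proposition~\ref{MT} gives $\ha^s(\Wp_n(\btau))>0$. \qed

\section{A Dirichlet-style lemma on $p$-adic manifolds}\label{secD}

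Fix a point $\bx\in\U\setminus\Q^d$ at which $\bff$ is DQE. Choose $0<\delta<1$ such that $|\lambda_{ji}|_p<\delta^{-1}$ for all the coefficients in \eqref{dqe}, and put
\[
\kappa_1=(p/\delta^2)^n,\qquad\kappa_2=\dots=\kappa_n=\delta.
\]
Define linear forms in $\ba=(a_0,\dots,a_n)$ by
\[
L_i(\ba)=a_0x_i-a_i\quad(1\le i\le d),\qquad L_j(\ba)=a_0F_j(\bx)-a_j-\sum_{i=1}^d\lambda_{ji}L_i(\ba)\quad(d<j\le n).
\]

\begin{lemma}\label{D}
Let $v_1,\dots,v_n>1$ have sum $n+1$. Then there are primitive $\ba\in\Z^{n+1}$ of arbitrarily large height $h$ such that $p\nmid a_0$ and $|L_i(\ba)|_p\le\kappa_ih^{-v_i}$ for $1\le i\le n$.
\end{lemma}

\begin{proof}
The map $(L_1,\dots,L_n)$ sends $\Z^{n+1}$ into the group $\{\bz\in\Qp^n:|\bz|_p\le\delta^{-1}\}$. For large $H\in\N$, the conditions $|z_i|_p\le\kappa_iH^{-v_i}$ define a subgroup of index at most
\[
\prod_{i=1}^n\frac{pH^{v_i}}{\delta\kappa_i}=\delta H^{n+1}.
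\]
Two points of $\{0,\dots,H\}^{n+1}$ are therefore sent to the same coset. Write their difference as $\bb=e\ba$, where $e\in\N$ and $\ba$ is primitive of height $h$. Since $|e|_p^{-1}\le e\le H/h$,
\[
|L_i(\ba)|_p\le\kappa_ih^{-1}H^{1-v_i}\le\kappa_ih^{-v_i}.
\]
Let $H\to\infty$. The middle expression tends to $0$, so $|a_0F_i(\bx)-a_i|_p\to0$ for $1\le i\le n$. For large $H$ we thus have $a_i\equiv a_0F_i(\bx)\pmod p$, and primitivity forces $p\nmid a_0$. Consequently $(a_1/a_0,\dots,a_d/a_0)\to\bx$. As $\bx\notin\Q^d$, it follows that $h\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{M}}

Order the first $d$ coordinates so that $\tau_1$ is the largest exponent. By hypothesis, $\sigma:=n+1-\sum_{j>d}\tau_j$ satisfies $d<\sigma\le\sum_{i\le d}\tau_i$. By continuity there is $v\in(1,\tau_1]$ with $\sum_{i\le d}\min\{\tau_i,v\}=\sigma$. For $i\le d$ we have $\sum_{j>d}(\tau_i-\tau_j)_+=m\tau_i-\sum_{j>d}\tau_j$, so the number $s$ in \eqref{data} is the one in the theorem. By Proposition~\ref{MT}, it remains to verify \eqref{hyp} for $A_h=\ff^{-1}(\Ap^*_h(\btau))$ at each point $\bx$ as in \S\ref{secD}.

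Apply Lemma~\ref{D} with $v_i=\min\{\tau_i,v\}$ for $i\le d$ and $v_j=\tau_j$ for $j>d$. For a solution $\ba$ of large height $h$, put
\[
E=\big\{\by\in B(\bx,\kappa_1h^{-v}):\ |y_i-a_i/a_0|_p\le\delta h^{-\tau_i}\ \ (1\le i\le d)\big\}\subset\U.
\]
Since $v_1=v$, the lemma gives
\[
|x_i-a_i/a_0|_p\le\kappa_ih^{-v_i}\le\max\{\kappa_1h^{-v},\delta h^{-\tau_i}\}\qquad(1\le i\le d).
\]
So in each coordinate the two discs that define $E$ are nested. Hence $E$ is a rectangle whose $i$th side is at least $p^{-1}\delta h^{-w_i}\ge\kappa_1^{-1}h^{-w_i}$.

For $\by\in E$ and $j>d$ we have the identity
\[
F_j(\by)-\frac{a_j}{a_0}=\Big(F_j(\by)-F_j(\bx)-\sum_{i=1}^d\lambda_{ji}(y_i-x_i)\Big)+\sum_{i=1}^d\lambda_{ji}\Big(y_i-\frac{a_i}{a_0}\Big)+\frac{L_j(\ba)}{a_0}.
\]
For large $h$, each of the three terms has absolute value less than $h^{-\tau_j}$:
\begin{enumerate}
\item[(i)] The first is $O(h^{-2v})$ by \eqref{dqe}. Here $2v>2>\tau_j$, because $\tau_{d+1},\dots,\tau_n$ exceed $1$ and have sum less than $m+1$.
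\item[(ii)] The second is less than $\max_{i\le d}h^{-\tau_i}\le h^{-\tau_j}$, by the choice of $\delta$.
\item[(iii)] The third is at most $\delta h^{-\tau_j}$, by Lemma~\ref{D}.
\end{enumerate}
Therefore $|F_j(\by)-a_j/a_0|_p<h^{-\tau_j}$ for $j>d$. The same holds for $j\le d$ by the definition of $E$. Thus $E\subset A_h$, and \eqref{hyp} holds with $c=\kappa_1$. \qed

\end{document}
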